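\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title{Quasisymmetric images of Kakeya sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30L10 (Primary) 42B25, 28A78 (Secondary)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
T. Orponen proved that an $L^{s}-L^{r}$ estimate for the Kakeya maximal function forces Kakeya sets to have conformal dimension at least $s$. More precisely, if a quasisymmetric map gives positive $\calH^{u}$-measure to unit segments in a non-null set of directions, then its image has dimension at least $su$.

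This note gives a short, self-contained proof of the full result. It uses no covering theorem, no Hardy-Littlewood maximal inequality and no pigeonholing. All the geometry takes place on a single segment, cut into equal pieces.
\end{abstract}

\maketitle

\section{Introduction}

Let $K \subset \R^{n}$, $n \geq 2$, and let $(X,d)$ be a metric space. One calls a homeomorphism $g \colon K \to X$ \emph{quasisymmetric} if, for some increasing homeomorphism $\eta$ of $[0,\infty)$,
\begin{equation}\label{qs} |x - y| \leq \lambda|x - z| \quad \Longrightarrow \quad d(g(x),g(y)) \leq \eta(\lambda)\,d(g(x),g(z)) \end{equation}
whenever $x,y,z \in K$ and $\lambda > 0$. The \emph{conformal dimension} of $K$, a notion going back to P. Pansu \cite{Pa}, is the infimum of the Hausdorff dimensions $\Hd g(K)$ over all such $X$ and $g$.

Lower bounds for this quantity usually come from families of curves. For example, J. Tyson \cite{Ty} showed that a compact Ahlfors $s$-regular space, $s > 1$, has conformal dimension $s$ as soon as it carries a curve family of positive $s$-modulus; see also \cite[Theorem 15.10]{He}. The sets below contain many curves, but they come with no measure with respect to which a modulus could be computed. Throughout, $\calH^{u}$ denotes $u$-dimensional Hausdorff outer measure, and $L_{e}(x) := \{x + te : 0 \leq t \leq 1\}$ for $x \in \R^{n}$ and $e \in S^{n - 1}$.

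\begin{definition} A set $K \subset \R^{n}$ is a \emph{Kakeya set} if
\begin{displaymath} \calH^{n - 1}(\{e \in S^{n - 1} : L_{e}(x) \subset K \text{ for some } x\}) > 0. \end{displaymath}
\end{definition}

For these sets, T. Orponen \cite[Theorem 1.3]{Or} obtained the following bound.

\begin{thm}[Orponen]\label{mainDim} Every Kakeya set in $\R^{n}$ has conformal dimension at least $\max\{(n + 2)/2,(4n + 3)/7\}$. \end{thm}

His idea was to let the \emph{Kakeya maximal function} do the work of the modulus. For $0 < \delta < 1$, let $T^{\delta}_{e}(x)$ be the closed $\delta$-neighbourhood of $L_{e}(x)$, and put
\begin{displaymath} M_{\delta}f(e) := \sup_{x \in \R^{n}} \frac{1}{|T_{e}^{\delta}(x)|} \int_{T_{e}^{\delta}(x)} |f|, \qquad e \in S^{n - 1}. \end{displaymath}
The main theorem of his paper, \cite[Theorem 1.5]{Or}, turns estimates for $M_{\delta}$ into dimension bounds. The purpose of this note is to give it a simpler proof.

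\begin{thm}[Orponen]\label{main} Let $u,r > 0$ and $1 < s \leq n$. Suppose that for every $\epsilon > 0$ there is a constant $C(\epsilon)$ such that
\begin{equation}\label{maximal} \|M_{\delta}f\|_{L^{r}(S^{n - 1})} \leq C(\epsilon)\delta^{-(n - s)/s - \epsilon}\|f\|_{L^{s}(\R^{n})} \end{equation}
for all $0 < \delta < 1$ and $f \in L^{s}(\R^{n})$. Let $K \subset \R^{n}$, and let $g$ be a quasisymmetric homeomorphism of $K$ onto a metric space $X$. If
\begin{equation}\label{directions} \calH^{n - 1}(\{e \in S^{n - 1} : \calH^{u}(g(L_{e}(x))) > 0 \text{ for some } L_{e}(x) \subset K\}) > 0, \end{equation}
then $\Hd g(K) \geq su$. \end{thm}

No boundedness or measurability is assumed of $K$, or of the way its segments depend on $e$. In \cite{Or} the theorem is stated for $u \geq 1$, with one segment chosen in each direction; the two formulations are equivalent.

A connected set with more than one point has positive $\calH^{1}$-measure, so every Kakeya set satisfies \eqref{directions} with $u = 1$. Theorem \ref{mainDim} therefore follows from two known cases of \eqref{maximal}: that of T. Wolff \cite{Wo}, with $s = (n + 2)/2$ and $r = (n - 1)(n + 2)/n$, and that of N. Katz and T. Tao \cite{KT}, with $s = (4n + 3)/7$ and $r = (4n + 3)/4$. Theorem \ref{main} also limits the distortion of typical segments.

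\begin{cor}\label{segments} Assume \eqref{maximal}, and let $g \colon K \to X$ be a quasisymmetric homeomorphism. For almost every $e \in S^{n - 1}$, all the segments $L_{e}(x) \subset K$ satisfy $\Hd g(L_{e}(x)) \leq (\Hd X)/s$. \end{cor}

\begin{proof} By Theorem \ref{main}, the set in \eqref{directions} is null for each rational $u > (\Hd X)/s$. Discard the union of these countably many sets. \end{proof}

When $\Hd X \leq n$, this gives the bound $\min\{2n/(n + 2),7n/(4n + 3)\}$ of \cite[Corollary 1.10]{Or}. The case $r = s = n$ of \eqref{maximal} is the Kakeya maximal function conjecture. It would improve the last bound to $1$, and the bound in Theorem \ref{mainDim} to $n$. A proof of the conjecture for $n = 3$ is announced in the preprint \cite{OA}; I have not checked it, and nothing below depends on it.

The proof in \cite{Or}, which is the only earlier one I know of, pulls an efficient cover of $X$ back to $K$ and tests \eqref{maximal} on a weighted \emph{sum} of characteristic functions. Much of the work goes into making that cover usable. After several reductions on $K$, its members are replaced by balls and made disjoint with a Vitali-type theorem. The overlap of the enlarged balls is controlled by Bojarski's inequality, a consequence of the Hardy-Littlewood maximal theorem. A scale is selected by pigeonholing twice, large and small scales are treated separately, and a H\"older estimate on $K$ is built from chains of concentric balls.

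Here the cover is left as it is. The test function is a \emph{supremum}, whose $L^{s}$-norm is trivial to bound however the sets overlap. The disjointness needed for a lower bound comes for free from cutting a segment into equal pieces. The same subdivision yields the H\"older estimate, which is now needed only on that segment. Finally, using a sequence of covers at once lets the Borel-Cantelli lemma remove all the bad directions before any segment is looked at. Constants may then depend on the segment, so no reductions are required.

Several ingredients are borrowed. The plan of weighting a cover by image diameters, applying \eqref{maximal} at each scale, and absorbing the loss $\delta^{-\epsilon}$ by H\"older continuity is Orponen's. Sorting a cover by scale in order to apply a Kakeya maximal estimate goes back to J. Bourgain \cite{Bo}. Merging a sequence of covers is a standard way to describe Hausdorff null sets, parallel to B. Fuglede's description of families of zero modulus \cite{Fu}. Suprema of test functions are also familiar in modulus estimates. As I recall, one is used in this way by C. Bishop, H. Hakobyan and M. Williams \cite{BHW}, who prove analogues of Corollary \ref{segments} with modulus in place of \eqref{maximal}. What this note contributes is the shorter argument obtained by combining these devices with the subdivision of the segment.

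\section{Proof of the main theorem}

Fix $g \colon K \to X$ as in Theorem \ref{main}, and write
\begin{displaymath} w(A) := \diam g(A), \qquad A \subset K. \end{displaymath}
Quasisymmetry enters only through the next observation, a variant of an inequality of P. Tukia and J. V\"ais\"al\"a \cite{TV}.

\begin{proposition}\label{compare} If $A,B \subset K$ intersect and $0 < \diam A \leq \lambda \diam B < \infty$, then $w(A) \leq 2\eta(3\lambda)w(B)$. \end{proposition}

\begin{proof} Take $x \in A \cap B$, and then $z \in B$ with $|x - z| \geq (\diam B)/3$. Every $y \in A$ satisfies $|x - y| \leq 3\lambda|x - z|$, so $d(g(x),g(y)) \leq \eta(3\lambda)w(B)$ by \eqref{qs}. Now use the triangle inequality. \end{proof}

Below, $U(\delta)$ is the closed $\delta$-neighbourhood of $U$ in $\R^{n}$. The notation $a \lesssim b$ stands for $a \leq Cb$, where $C$ may depend on $n$, $\eta$, the constants in \eqref{maximal} and the parameters fixed at the start of the proof, but not on the scale index $k$.

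\begin{proof}[Proof of Theorem \ref{main}] Assume that $\Hd X < su$. The goal is to show that the set in \eqref{directions} is null. Choose $0 < v < u$ with $\calH^{sv}(X) = 0$, an integer $p \geq 2$ with $\eta(3/p) \leq 1/4$, and $\epsilon > 0$ so small that
\begin{displaymath} \theta := p^{2\epsilon}2^{-(u - v)} < 1. \end{displaymath}

For each $j \geq 1$, cover $X$ by countably many non-empty open sets $V$ with $\sum (\diam V)^{sv} \leq 2^{-j}$. Let $\calU$ consist of the preimages under $g$ of all the sets in all these covers. Then
\begin{equation}\label{budget} \sum_{U \in \calU} w(U)^{sv} \leq 1. \end{equation}
The sets $U \in \calU$ are open in $K$. Since $g^{-1}$ is continuous, each point of $K$ lies in members of $\calU$ of arbitrarily small diameter. For $k \geq 1$, put $\delta_{k} := p^{-k}$,
\begin{displaymath} \calU_{k} := \{U \in \calU : \delta_{k} \leq \diam U < p\delta_{k}\}, \quad \text{and} \quad f_{k} := \sup_{U \in \calU_{k}} w(U)^{v}\chi_{U(\delta_{k})}, \end{displaymath}
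with $f_{k} := 0$ if $\calU_{k}$ is empty. By \eqref{budget},
\begin{displaymath} \int_{\R^{n}} f_{k}^{s} \leq \sum_{U \in \calU_{k}} w(U)^{sv}|U(\delta_{k})| \lesssim \delta_{k}^{n}, \end{displaymath}
so \eqref{maximal} gives $\|M_{\delta_{k}}f_{k}\|_{L^{r}} \lesssim \delta_{k}^{1 - \epsilon}$. By Chebyshev's inequality, the set where $M_{\delta_{k}}f_{k} > \delta_{k}^{1 - 2\epsilon}$ has measure $\lesssim \delta_{k}^{r\epsilon}$, and this is summable in $k$. Hence, by the Borel-Cantelli lemma, almost every $e \in S^{n - 1}$ satisfies
\begin{equation}\label{good} M_{\delta_{k}}f_{k}(e) \leq \delta_{k}^{1 - 2\epsilon} \qquad \text{for all large } k. \end{equation}

Fix such a direction $e$ and any segment $L = L_{e}(x) \subset K$. It remains to prove that $\calH^{u}(g(L)) = 0$. Note that $w(L) < \infty$, because $g(L)$ is compact. Cut $L$ into $p^{k}$ closed pieces of length $\delta_{k}$, and let $\calI_{k}$ be the family of those pieces which meet a member of $\calU_{k}$. By Proposition \ref{compare} with $\lambda = 1/p$, passing from a piece of length $\delta_{k - 1}$ to one of its $p$ subpieces at least halves $w$. Thus
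\begin{equation}\label{small} w(I) \leq 2^{-k}w(L), \qquad I \in \calI_{k}. \end{equation}

Let $I \in \calI_{k}$ meet $U \in \calU_{k}$, and let $B_{I}$ be the open ball having $I$ as a diameter. Then $B_{I} \subset U(\delta_{k})$, and Proposition \ref{compare} with $\lambda = 1$ gives $w(I) \lesssim w(U)$. Therefore $w(I)^{v} \lesssim f_{k}$ on $B_{I}$. The balls $B_{I}$, $I \in \calI_{k}$, are disjoint and lie in the tube $T_{e}^{\delta_{k}}(x)$, so
\begin{displaymath} \sum_{I \in \calI_{k}} w(I)^{v} \lesssim \delta_{k}^{-n}\int_{T_{e}^{\delta_{k}}(x)} f_{k} \lesssim \delta_{k}^{-1}M_{\delta_{k}}f_{k}(e). \end{displaymath}
Together with \eqref{good} and \eqref{small}, this shows that for all large $k$,
\begin{equation}\label{decay} \sum_{I \in \calI_{k}} w(I)^{u} \lesssim \big(2^{-k}w(L)\big)^{u - v}\delta_{k}^{-2\epsilon} = w(L)^{u - v}\theta^{k}. \end{equation}

Finally, each point of $L$ lies in members of $\calU$ of arbitrarily small diameter. These diameters are positive, since the sets are open in $K \supset L$. So the point lies in a member of $\calU_{k}$, and hence in a member of $\calI_{k}$, for infinitely many $k$. Consequently, for every $m$, the sets $g(I)$ with $I \in \calI_{k}$ and $k \geq m$ cover $g(L)$. As $m \to \infty$, their diameters tend to zero uniformly by \eqref{small}, and the sum of the $u$th powers of the diameters tends to zero by \eqref{decay}. Hence $\calH^{u}(g(L)) = 0$. \end{proof}

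\end{document}
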